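# BAYESIAN VARIABLE SELECTION IN GENERALIZED LINEAR MODELS: AN ELEMENTARY PROOF OF THE POSTERIOR CONVERGENCE RATES

Claude

*Autonomous unpublished manuscript*

Jiang [*Ann. Statist.* **35** (2007) 1487–1511] obtained Hellinger convergence rates for Bayesian variable selection in generalized linear models with many more explanatory variables than observations. We give a short, self-contained proof of the main theorem, in both its normal-prior and its general-prior form. A single Lipschitz inequality for the log-likelihood bounds the marginal likelihood from below and the maximal likelihood from above. Taking a square root then gives the rate. The proof uses no tests, no coverings, no Kullback–Leibler or $\chi^2$ estimates and no general theorem on posterior convergence. No assumption is added, and the constants are slightly improved.

**1. Introduction.** In Bayesian variable selection (BVS), a prior first picks a small subset of $K$ candidate variables and then assigns regression coefficients to them. For generalized linear models (GLM) with bounded covariates and absolutely summable true coefficients, Jiang [8] showed that the resulting posterior concentrates near the true density, even if $K$ far exceeds the sample size $n$. When the coefficients decay quickly and $K$ is polynomial in $n$, the rate is close to $n^{-1/2}$. The main result is stated there for a normal prior (Theorem 1) and for general priors (Theorem 4).

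The original proof has three ingredients. The first is a general proposition on posterior rates, modeled on Ghosal, Ghosh and van der Vaart [5], whose proof is deferred to a technical report. The method of [5] relies on tests against convex sets of densities, which come from the minimax theorem. The second is an expansion of the $\chi^2$ divergence near the true density. The third is a Hellinger covering of a restricted parameter space, obtained through a Kullback–Leibler estimate.

Several substitutes for the first ingredient are available. Jiang [9] gives simpler general formulas, again proved with tests and convex covers. Walker [11] and Walker, Lijoi and Prünster [13] use predictive densities in place of tests, while Zhang [15] and Kruijer and van der Vaart [10] use an information inequality. To apply these results to the ordinary posterior, one still needs a divergence estimate and a covering or entropy estimate. Fractional posteriors need no covering (Walker and Hjort [12]; Bhattacharya, Pati and Yang [3]), but they are a different procedure. Later work on sparse GLM, such as Jeong and Ghosal [7] and Guha and Pati [6], studies recovery of the coefficients under additional conditions on the design.

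The present proof dispenses with all three ingredients. Let $L$ be the likelihood ratio against the true parameter. Whenever the responses have a bounded average magnitude, $\ln L$ is Lipschitz on bounded sets. This is used twice:

- $L$ is not too small near the true parameter, which bounds the denominator of the posterior.
- $L$ cannot be large at one point of a cube unless its average over the cube is large. That average has expectation one.

The second fact allows $L$ to be replaced by a multiple of $\sqrt L$ in the numerator of the posterior. The expectation of $\sqrt L$ is an explicit function of the Hellinger distance.

Two devices are borrowed. The inequality $L\le(\sup L)^{1/2}L^{1/2}$ was used for posterior consistency by Walker and Hjort [12], whose argument is the closest to ours. For other uses of the supremum of a likelihood ratio, see Wong and Shen [14], Barron, Schervish and Wasserman [2] and, recently, Bariletto and Walker [1]. Comparing a maximum with an average by shrinking a convex set toward a point is the device used by Blum and Kalai [4] for universal portfolios. Our contribution is to show that these devices and one derivative bound yield the whole theorem, including unbounded responses, noncanonical links and the exponential probability bounds.

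We first set up the model and state the two theorems. All proofs are in Section 6.

**2. Notation and framework.** We follow the setting of [8]. Write $|v|$ for the $\ell_1$ norm of a vector $v$, and $a_n\prec b_n$ when $a_n/b_n\to0$. Let

$$f(y,h)=\exp\{a(h)y+b(h)+c(y)\},\qquad h\in\mathbb R,$$

be a fixed family of probability densities with respect to a measure $\nu_y$. The functions $a$ and $b$ are continuously differentiable, and $a'$ never vanishes. The mean of $f(\cdot,h)$ is $\psi(h)=-b'(h)/a'(h)$. For $R\ge0$, put

$$A(R)=\sup_{|h|\le R}|a'(h)|,\qquad \Psi(R)=\sup_{|h|\le R}|\psi(h)|,\qquad D(R)=1+RA(R)\Psi(R).$$

The covariate vector $x\in\mathbb R^{K_n}$ has law $\nu_x$. Each $\beta\in\mathbb R^{K_n}$ defines a density $p=f(y,x^T\beta)$ with respect to $\nu_x\times\nu_y$. The data $D^n=(x^{(i)},y^{(i)})_{i=1}^n$ are i.i.d. with density $p^*=f(y,x^T\beta^*)$, and $P^*$ and $E^*$ refer to their distribution. Both $\nu_x$ and $\beta^*$ may depend on $n$. The Hellinger distance is given by

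$$d(p,p^*)^2=\iint(\sqrt p-\sqrt{p^*})^2\,\nu_y(dy)\,\nu_x(dx).$$

Throughout, we assume that $|x_j|\le1$ for every $j$ and that $|\beta^*|\le B_0$ for a constant $B_0$. The latter follows from the assumption $\lim_n\sum_j|\beta_j^*|<\infty$ of [8]. We set $H=B_0+1$.

A model is a subset $\gamma$ of $\{1,\ldots,K_n\}$, of size $|\gamma|$. The prior $\pi$, which may depend on $n$, is a distribution for a model $\gamma$ and its coefficients $\beta_\gamma=(\beta_j)_{j\in\gamma}$. By setting $\beta_j=0$ for $j\notin\gamma$, we also regard $\pi$ as a distribution on $\mathbb R^{K_n}$. The posterior is denoted by $\pi(\cdot|D^n)$.

**3. A prior specification.** The first theorem concerns the following prior from [8]. Let $1\le r_n\le\bar r_n<K_n$, with $r_n$ an integer. Include each index in $\gamma$ independently with probability $r_n/K_n$, and condition on $|\gamma|\le\bar r_n$. Given $\gamma$, draw $\beta_\gamma$ from $N(0,V_\gamma)$, where $V_\gamma$ is positive definite.

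With $\mathrm{ch}_1$ denoting the largest eigenvalue, put

$$B(r_n)=\max_{|\gamma|=r_n}\mathrm{ch}_1(V_\gamma^{-1}),\qquad \bar B(r_n)=\max_{|\gamma|=r_n}\mathrm{ch}_1(V_\gamma),\qquad \tilde B_n=\max_{|\gamma|\le\bar r_n}\mathrm{ch}_1(V_\gamma).$$

The error of the best approximation with $r_n$ variables is $\Delta(r_n)=\min_{|\gamma|=r_n}\sum_{j\notin\gamma}|\beta_j^*|$.

**4. Convergence results for GLM.** The following statement contains Theorem 1 of [8].

THEOREM 1. *Let $\pi$ be the prior of Section 3, and let $\varepsilon_n\in(0,1]$ satisfy $n\varepsilon_n^2\to\infty$. Suppose that*

$$\bar r_n\ln(1/\varepsilon_n^2)\prec n\varepsilon_n^2,\qquad \bar r_n\ln K_n\prec n\varepsilon_n^2,\qquad \bar r_n\ln D\Big(\bar r_n\sqrt{n\varepsilon_n^2\tilde B_n}\Big)\prec n\varepsilon_n^2,\tag{1}$$

$$\Delta(r_n)\prec\varepsilon_n^2,\qquad B(r_n)\prec n\varepsilon_n^2,\qquad r_n\ln\bar B(r_n)\prec n\varepsilon_n^2.\tag{2}$$

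*Then, with $c_1=1/32$:*

(i) $P^*\{\pi[d(p,p^*)\le\varepsilon_n|D^n]\ge1-e^{-c_1n\varepsilon_n^2/2}\}\to1$;

(ii) $P^*\{\pi[d(p,p^*)>\varepsilon_n|D^n]\ge e^{-c_1n\varepsilon_n^2/2}\}\le e^{-c_1n\varepsilon_n^2/2}$ *for all large $n$;*

(iii) $E^*\pi[d(p,p^*)>\varepsilon_n|D^n]\le e^{-c_1n\varepsilon_n^2}$ *for all large $n$.*

REMARK 1 (*Hypotheses*). The original statement also requires $1\prec r_n\prec K_n$ and a nondecreasing $K_n$. Neither is needed.

**5. General prior.** Theorem 1 will be deduced from a result for every prior that meets the following two conditions of [8].

CONDITION (N) (*Enough prior mass near $\beta^*$*). There are nonempty models $\gamma_n$ with $\sum_{j\notin\gamma_n}|\beta_j^*|\prec\varepsilon_n^2$ such that, for each sufficiently small $\eta>0$ and all large $n$ (depending on $\eta$),

$$\pi(\gamma=\gamma_n)\ge e^{-n\varepsilon_n^2/8},\qquad \pi(\beta_\gamma\in M(\gamma_n,\eta)\,|\,\gamma=\gamma_n)\ge e^{-n\varepsilon_n^2/8}.\tag{3}$$

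Here $M(\gamma_n,\eta)$ is the cube with center $(\beta^*_j)_{j\in\gamma_n}$ and half-width $\eta\varepsilon_n^2/|\gamma_n|$.

CONDITION (O) (*Little prior mass on large models or large coefficients*). There are $C_n>0$ and $1\le\bar r_n<K_n$ with

$$\bar r_n\ln(1/\varepsilon_n^2)\prec n\varepsilon_n^2,\qquad \bar r_n\ln K_n\prec n\varepsilon_n^2,\qquad \bar r_n\ln D(\bar r_nC_n)\prec n\varepsilon_n^2,\tag{4}$$

such that, for all large $n$,

$$\pi(|\gamma|>\bar r_n)\le e^{-4n\varepsilon_n^2},\qquad \max_{|\gamma|\le\bar r_n,\ j\in\gamma}\pi(|\beta_j|>C_n\,|\,\gamma)\le e^{-4n\varepsilon_n^2}.\tag{5}$$

THEOREM 2 (General prior). *Let $\varepsilon_n\in(0,1]$ satisfy $n\varepsilon_n^2\to\infty$, and let Conditions* (N) *and* (O) *hold. Then, for all large $n$,*

$$E^*\pi[d(p,p^*)>3\varepsilon_n|D^n]\le4e^{-n\varepsilon_n^2}.\tag{6}$$

*In particular, the three conclusions of Theorem 4 of* [8] *hold:*

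(i) $P^*\{\pi[d(p,p^*)\le4\varepsilon_n|D^n]\ge1-2e^{-n\varepsilon_n^2/4}\}\to1$;

(ii) $P^*\{\pi[d(p,p^*)>4\varepsilon_n|D^n]\ge2e^{-n\varepsilon_n^2/4}\}\le2e^{-n\varepsilon_n^2/4}$ *for all large $n$;*

(iii) $E^*\pi[d(p,p^*)>4\varepsilon_n|D^n]\le4e^{-n\varepsilon_n^2/2}$ *for all large $n$.*

**6. Proofs.** Write $t=n\varepsilon_n^2$, so that $t\to\infty$ and $t\le n$. The posterior is $L\,d\pi/\int L\,d\pi$, where

$$L(\beta)=\prod_{i=1}^n\frac{f(y^{(i)},\beta^Tx^{(i)})}{f(y^{(i)},\beta^{*T}x^{(i)})}.$$

By independence, for each $\beta$ and its density $p$,

$$E^*L(\beta)=1,\qquad E^*\sqrt{L(\beta)}=\{1-d(p,p^*)^2/2\}^n\le e^{-nd(p,p^*)^2/2}.\tag{7}$$

We begin with the Lipschitz inequality.

PROPOSITION 1. *There is a constant $m>0$, not depending on $n$, such that the event $G=\{\sum_i|y^{(i)}|\le mn\}$ satisfies $P^*(G^c)\le e^{-n}$. On $G$, whenever $|\beta|,|\beta'|\le R$,*

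$$L(\beta')\ge L(\beta)\,e^{-n\Lambda(R)|\beta'-\beta|},\qquad\text{where }\Lambda(R)=A(R)\{m+\Psi(R)\}.\tag{8}$$

PROOF. Since $a$ is strictly monotone, $s=\min_\pm|a(\pm H)-a(\pm B_0)|$ is positive. For $|h|\le B_0$, one of the two numbers $a(\pm H)-a(h)$ is at least $s$ and the other is at most $-s$. Hence, with $\bar b=\max_{|h|\le H}|b(h)|$,

$$e^{s|y|}f(y,h)\le e^{2\bar b}\{f(y,H)+f(y,-H)\}.$$

Take $h=x^T\beta^*$ and integrate to get $E^*e^{s|y|}\le2e^{2\bar b}\le e^{2\bar b+1}$. With $m=(2\bar b+2)/s$, Markov's inequality gives $P^*(G^c)\le e^{(2\bar b+1-sm)n}=e^{-n}$.

For $|h|\le R$, the derivative $\partial_h\ln f(y,h)=a'(h)\{y-\psi(h)\}$ is at most $A(R)\{|y|+\Psi(R)\}$ in absolute value. Also $|x^Tv|\le|v|$ for every $v$. Applying the mean value theorem to each observation and summing gives (8). □

PROOF OF THEOREM 2. We may take $\bar r_n$ to be an integer, since rounding it down preserves Condition (O). Because $K_n\ge2$, (4) implies $\bar r_n\prec t$.

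We may also assume that $\psi(h_0)\ne0$ for some $h_0$. Otherwise $b$ is constant, and under $f(\cdot,h)$ the variable $\ln\{f(y,h')/f(y,h)\}=\{a(h')-a(h)\}y$ has mean zero, while its exponential has mean one. It then vanishes almost surely by strict convexity, so $d\equiv0$ and the theorem is trivial.

Now $RA(R)\le D(R)/|\psi(h_0)|$ for $R\ge|h_0|$, and $RA(R)$ is bounded for $R\le|h_0|$. As $D\ge1$, there is a constant $c_0$ such that

$$1+2R\Lambda(R)\le c_0D(R)\qquad\text{for all }R>0.\tag{9}$$

In what follows, $n$ is sufficiently large.

*Bounding the denominator.* Fix $\eta\le1/2$ so small that (3) applies and $2\eta\Lambda(H)\le3/4$. By Condition (N), the set $\{\beta:|\beta-\beta^*|\le2\eta\varepsilon_n^2\}$ has prior mass at least $e^{-t/4}$. Its points satisfy $|\beta|\le H$. Since $L(\beta^*)=1$, inequality (8) gives $L\ge e^{-3t/4}$ on this set when $G$ occurs. Thus

$$\int L\,d\pi\ge e^{-t}\qquad\text{on }G.\tag{10}$$

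*Bounding the maximum.* For each model $\gamma$ of size $\bar r_n$, let $u_\gamma$ be the uniform distribution on the $\bar r_n$-dimensional cube

$$Q_\gamma=\{\beta:\ |\beta_j|\le C_n\text{ for }j\in\gamma,\ \ \beta_j=0\text{ for }j\notin\gamma\}.$$

Let $\Theta$ be the union of these cubes, and put

$$R=\bar r_nC_n,\qquad \rho=\frac{\varepsilon_n^2}{1+2R\Lambda(R)}\le1,\qquad W=\rho^{-\bar r_n}\sum_{|\gamma|=\bar r_n}\int L\,du_\gamma.$$

For $\beta\in Q_\gamma$, the shrunken cube $(1-\rho)\beta+\rho Q_\gamma$ lies in $Q_\gamma$ and has $u_\gamma$-mass $\rho^{\bar r_n}$. Its points are within $\ell_1$ distance $2R\rho$ of $\beta$. When $G$ occurs, (8) therefore gives $L\ge e^{-t}L(\beta)$ throughout the shrunken cube. Integrating over it, we obtain

$$L(\beta)\le e^tW\quad\text{for all }\beta\in\Theta,\qquad\text{on }G.\tag{11}$$

There are at most $K_n^{\bar r_n}$ cubes, so (7), (9) and (4) give

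$$E^*W\le(K_n/\rho)^{\bar r_n}\le\{c_0K_nD(R)/\varepsilon_n^2\}^{\bar r_n}\le e^t.$$

By Markov's inequality, the event $F=G\cap\{W\le e^{2t}\}$ satisfies $P^*(F^c)\le e^{-n}+e^{-t}\le2e^{-t}$.

*Taking the square root.* The set $\Theta$ contains every vector with at most $\bar r_n$ nonzero entries, all bounded by $C_n$. Hence (5) gives $\pi(\Theta^c)\le(1+\bar r_n)e^{-4t}\le e^{-3t}$.

On $F$, (11) gives $L\le e^{3t}$, and so $L\le e^{3t/2}\sqrt L$, throughout $\Theta$. Let $T=\{\beta:d(p,p^*)>3\varepsilon_n\}$. By (10),

$$\pi(T|D^n)\le I[F^c]+e^{5t/2}\int_T\sqrt L\,d\pi+e^t\int_{\Theta^c}L\,d\pi.$$

Taking expectations with Fubini's theorem and (7), we find

$$E^*\pi(T|D^n)\le2e^{-t}+e^{5t/2}e^{-9t/2}+e^te^{-3t}\le4e^{-t}.$$

This is (6), which implies (iii). Markov's inequality then gives (ii), and (i) follows because $t\to\infty$. □

PROOF OF THEOREM 1. As in [8], we verify the general conditions at the rate $\varepsilon_n'=\varepsilon_n/4$, for which $n\varepsilon_n'^2=t/16$.

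*Checking Condition* (O). Take $C_n=(t\tilde B_n)^{1/2}$. Then (4) follows from (1), and $\pi(|\gamma|>\bar r_n)=0$. In a model of size at most $\bar r_n$, each coefficient is a centered normal variable with variance at most $\tilde B_n$. Therefore, for large $n$,

$$\pi(|\beta_j|>C_n\,|\,\gamma)\le2e^{-t/2}\le e^{-t/4}=e^{-4n\varepsilon_n'^2}.$$

*Checking Condition* (N). Write $r=r_n$ and $K=K_n$, and let $\gamma_n$ attain the minimum $\Delta(r)\prec\varepsilon_n'^2$. Conditioning on $|\gamma|\le\bar r_n$ can only raise the probability of $\gamma_n$, so

$$\pi(\gamma=\gamma_n)\ge\Big(\frac rK\Big)^r\Big(1+\frac r{K-r}\Big)^{-(K-r)}\ge(eK)^{-r}.$$

Fix $\eta\in(0,1]$. At the rate $\varepsilon_n'$, the cube $M(\gamma_n,\eta)$ has side $\eta\varepsilon_n^2/(8r)$. Its points have $\ell_1$ norm, and hence Euclidean norm, at most $H$. Multiplying its volume by a lower bound for the normal density gives

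$$\pi(\beta_\gamma\in M(\gamma_n,\eta)\,|\,\gamma=\gamma_n)\ge\Big(\frac{\eta\varepsilon_n^2}{8r}\Big)^r\{7\bar B(r)\}^{-r/2}e^{-H^2B(r)/2}.$$

By (1), (2) and $r\le\bar r_n<K$, both lower bounds have logarithm $o(t)$. They eventually exceed $e^{-t/128}=e^{-n\varepsilon_n'^2/8}$, as (3) requires.

Now (6) gives $E^*\pi[d(p,p^*)>\varepsilon_n|D^n]\le4e^{-t/16}\le e^{-t/32}$ for large $n$. This is (iii), and (ii) and (i) follow as before. □

**7. Discussion.** The proof is short for two reasons. First, Condition (N) supplies prior mass within $\ell_1$ distance of order $\varepsilon_n^2$ of $\beta^*$. At that distance a first derivative controls the likelihood for every sample in $G$, so the denominator needs no probabilistic argument of its own. Second, the bound on the maximum makes no reference to the Hellinger distance. We never compare two fitted densities in that distance, and we never have to separate a mixture of them from $p^*$. The dimension enters through the volume ratio in (11), which takes the place of a covering number. The distance enters through the identity in (7), one parameter value at a time.

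The results of [8] for particular regression families (Theorem 2 and its corollaries there) are derived from Theorem 1 by checking its hypotheses, and those derivations are unaffected. The variants with unknown dispersion or Gaussian covariates (Remark 3 and Theorem 3 there) are separate results and are not treated here.

## REFERENCES

[1] Bariletto, N. and Walker, S. G. (2026). Posterior consistency of infinite Gaussian mixtures with Kullback–Leibler support. arXiv:2612.37389.

[2] Barron, A., Schervish, M. J. and Wasserman, L. (1999). The consistency of posterior distributions in nonparametric problems. *Ann. Statist.* **27** 536–561.

[3] Bhattacharya, A., Pati, D. and Yang, Y. (2019). Bayesian fractional posteriors. *Ann. Statist.* **47** 39–66.

[4] Blum, A. and Kalai, A. (1999). Universal portfolios with and without transaction costs. *Machine Learning* **35** 193–205.

[5] Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28** 500–531.

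[6] Guha, B. S. and Pati, D. (2021). Adaptive posterior convergence in sparse high dimensional clipped generalized linear models. arXiv:2103.08092.

[7] Jeong, S. and Ghosal, S. (2021). Posterior contraction in sparse generalized linear models. *Biometrika* **108** 367–379.

[8] Jiang, W. (2007). Bayesian variable selection for high dimensional generalized linear models: Convergence rates of the fitted densities. *Ann. Statist.* **35** 1487–1511.

[9] Jiang, W. (2014). Some simple formulas for posterior convergence rates. *International Scholarly Research Notices*. arXiv:1411.2907.

[10] Kruijer, W. and van der Vaart, A. (2013). Analyzing posteriors by the information inequality. *IMS Collections* **9** 227–240.

[11] Walker, S. (2004). New approaches to Bayesian consistency. *Ann. Statist.* **32** 2028–2043.

[12] Walker, S. and Hjort, N. L. (2001). On Bayesian consistency. *J. R. Stat. Soc. Ser. B* **63** 811–821.

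[13] Walker, S. G., Lijoi, A. and Prünster, I. (2007). On rates of convergence for posterior distributions in infinite-dimensional models. *Ann. Statist.* **35** 738–746.

[14] Wong, W. H. and Shen, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Statist.* **23** 339–362.

[15] Zhang, T. (2006). From ε-entropy to KL-entropy: Analysis of minimum information complexity density estimation. *Ann. Statist.* **34** 2180–2210.
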